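# First-Order Density Wave Ordering of Ultracold Fermions with Disordered Cavity Coupling

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the superradiant density-wave transition of a two-dimensional Fermi gas whose coupling to an optical cavity is modulated by laser speckle. This transition has so far been located by linear response, with closed expressions only for vanishing or infinite speckle correlation length $\xi$. In the thermodynamic limit, we obtain the instability threshold exactly at every $\xi$ and prove that it is self-averaging. We then go beyond linear response. At the disorder strength considered previously, the true critical pump amplitude is at most $0.84$ of its clean value for every $\xi$, and the instability is not always the transition. If the Fermi diameter is smaller than the ordering wave number and the grains are large, atoms migrate into dark grains and the transition is first order. At low density the critical amplitude then tends to $1/2$ of the clean value, whereas linear response gives $0.79$. At any fixed $\xi$, a sufficiently dilute gas also orders discontinuously, and the ratio of its threshold to the clean one tends to zero with the density.

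## I. Introduction

A transversely pumped gas in an optical cavity forms a density wave once the pump is strong enough, and the cavity simultaneously acquires a macroscopic field [1]. For fermions the onset depends on the size of the Fermi sea relative to the photon momentum [2–4]. It has been observed in large clouds [5,6] and in mesoscopic ones [7].

Light shifts now make it possible to shape or randomize the atom-cavity coupling in space [8,9]. Rios Alves *et al.* [10] analyzed density-wave ordering (DWO) when this shift comes from a speckle beam. They derived a linear-response threshold for each realization and evaluated it in two limits. For $\xi\to0$ it is about $0.84$ of the clean threshold. For $\xi$ much larger than the cloud it returns to the clean value. That disorder lowers the threshold between these limits was a numerical finding. Solis *et al.* [11] studied a fermionic ladder with a Gaussian random coupling matrix and found an instability controlled by the root-mean-square coupling, as in disordered Dicke models [12].

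Two questions remain. The first is the value of the threshold at finite $\xi$. The second is whether the linear instability marks the transition at all. First-order transitions are known in clean Fermi gases, where they result from additional optical lattices or from nesting [2,13]. To our knowledge, none has been shown to result from disorder in the coupling.

We answer the first question with a Laguerre expansion of the speckle correlations. We address the second with variational bounds on the full, nonlinear energy of the gas. We find that the enhancement obtained in Ref. [10] for $\xi\to0$ is a lower bound on the enhancement at every $\xi$. We also find two regimes in which the atoms relocate within the speckle pattern and order before the normal state becomes unstable.

Section II defines the model and the two thresholds. Section III presents the results, and Sec. IV discusses their scope. The longer proofs are in the appendices.

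## II. Fermions in a cavity with disordered coupling

### A. Model

We use the Hamiltonian of Ref. [10], in units $\hbar=2m_{\rm at}=1$:

$$
\hat H=\sum_{i=1}^N\hat{\mathbf p}_i^2+\frac{\Delta_{\rm cd}}2(\hat x^2+\hat p^2)+g\,\hat x\int d^2r\,W(\mathbf r)\hat n(\mathbf r). \tag{1}
$$

Here $\hat x,\hat p$ are the cavity quadratures and $\Delta_{\rm cd}>0$ is the cavity-drive detuning. The coupling $g=\Omega_{\rm d}\Omega/(\sqrt2\Delta_{\rm ad})$ is proportional to the pump Rabi frequency $\Omega_{\rm d}$. Photons are lost at rate $\kappa$. The spatial profile is

$$
W=wf,\qquad w=\cos(\mathbf k_{\rm p}\cdot\mathbf r)\cos(\mathbf k_{\rm c}\cdot\mathbf r),\qquad f=\frac1{1+sI(\mathbf r)}. \tag{2}
$$

The pump and cavity wave vectors are orthogonal and have length $2\pi/\lambda$. The four vectors $\mathbf Q=\pm\mathbf k_{\rm c}\pm\mathbf k_{\rm p}$ then share a length $Q$, and $w=(\cos Qr_1+\cos Qr_2)/2$ in diagonal coordinates.

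The intensity is $I=|\mathcal E|^2$, where $\mathcal E$ is a stationary circular Gaussian field with $\overline I=1$ and a spectrum uniform on $|\mathbf k|\le2\pi/\xi$. An overline denotes the disorder average. This field is the many-mode limit of the construction in Ref. [10], which corresponds to the strength $s=1$. The clean system has $I\equiv1$ and is labeled by a superscript $0$. We write

$$
m_j=\overline{f^j}=\int_0^\infty\frac{e^{-I}\,dI}{(1+sI)^j},\qquad \mu=m_1>\frac1{1+s}. \tag{3}
$$

For $s=1$, integration by parts gives $m_{j+1}=(1-m_j)/j$. Hence $\mu=0.596347\ldots$, $m_2=1-\mu$ and $m_4=(2-\mu)/6$.

Unless stated otherwise, the atoms are spin polarized, at zero temperature, and in a periodic box whose side $L$ is a multiple of $\lambda$. We take $L\to\infty$ first, at fixed density $n=k_F^2/4\pi$. Normalizing $I$ by its spatial mean, as in Ref. [10], changes $f$ by a uniformly vanishing amount in this limit.

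### B. Methods

In a mean-field steady state the atoms see the potential $vW$, with $v=g\langle\hat x\rangle$. The cavity equations give

$$
v=-\frac G{L^2}\int d^2r\,W\langle\hat n\rangle,\qquad G=\frac{g^2L^2}{\Delta_{\rm cd}+\kappa^2/4\Delta_{\rm cd}}\propto\Omega_{\rm d}^2 . \tag{4}
$$

The photon number is $L^2v^2/(2G\Delta_{\rm cd})$, and $G$ is held fixed as $L\to\infty$.

Let $e(v)$ be the ground-state energy per area of the atoms in the potential $vW$, and let $\Gamma(v)=e(0)-e(v)$. The potential is bounded and ergodic under lattice translations. Its integrated density of states therefore exists, is almost surely nonrandom, and does not depend on boundary conditions [14]. The same is then true of $\Gamma$. Equation (4) is the stationarity condition of

$$
\Phi_G(v)=\frac{v^2}{2G}-\Gamma(v). \tag{5}
$$

For $\kappa=0$, minimizing $\Phi_G$ gives the exact ground-state energy density of Eq. (1), measured from $e(0)$, as in the Dicke model [15]. Indeed, dropping $\hat p^2$ gives a lower bound, and a coherent state attains it up to $\Delta_{\rm cd}/2$ in the total energy. For $\kappa>0$ we label phases by the same minimum.

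There are two thresholds. The first is the linear instability of Ref. [10]:

$$
\frac1{G_{\rm lin}}=\chi_W=\lim_{L\to\infty}\chi_L,\qquad \chi_L=\sum_{\mathbf k}|W_{\mathbf k}|^2\chi(k). \tag{6}
$$

Here $W_{\mathbf k}=L^{-2}\int We^{-i\mathbf k\cdot\mathbf r}d^2r$, and the Lindhard function, taken positive, is

$$
\chi(k)=\frac1{4\pi}\Big[1-\Theta(k-2k_F)\sqrt{1-4k_F^2/k^2}\Big]. \tag{7}
$$

The second is the transition, where $v=0$ stops being the global minimum:

$$
\frac1{G_{\rm c}}=\sup_{v\ne0}\frac{2\Gamma(v)}{v^2}. \tag{8}
$$

We call the corresponding pump amplitudes $\Omega_{\rm lin}$ and $\Omega_{\rm c}$. Appendix A proves

$$
\lim_{v\to0}2\Gamma(v)/v^2=\chi_W, \tag{9}
$$

so $G_{\rm c}\le G_{\rm lin}$.

If this inequality is strict, the transition is first order. By Eq. (9), small nonzero fields raise $\Phi_G$ for $G$ near $G_{\rm c}$, so the photon number jumps by an extensive amount. For $G_{\rm c}<G<G_{\rm lin}$, a superradiant solution of Eq. (4) coexists with a normal state that is still a local minimum. This coexistence does not depend on how the phases of a lossy cavity are labeled.

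## III. Density wave ordering at finite correlation length

### A. Instability threshold

Let $P_j$ be the $2j$-fold self-convolution of the normalized spectrum of $\mathcal E$, and define

$$
c_j=\int_0^\infty dt\,e^{-t}\frac{(st)^j}{(1+st)^{j+1}},\qquad S_f=\sum_{j\ge1}c_j^2P_j. \tag{10}
$$

**Result 1.** *For every $\xi$, the limit in Eq. (6) exists almost surely, and $\operatorname{var}\chi_L\le s\xi^2/(8\pi^3L^2)$. The threshold is*

$$
\frac{\Omega_{\rm lin}}{\Omega_{\rm lin}^0}=\frac1{(1+s)\mu_{\rm eff}},\qquad
\mu_{\rm eff}^2=\mu^2+\int d^2q\,S_f(\mathbf q)\frac{\chi(|\mathbf Q+\mathbf q|)}{\chi(Q)}. \tag{11}
$$

*It has the following properties.*

1. *$\mu_{\rm eff}>\mu$, with $\mu_{\rm eff}\to\mu$ as $\xi\to0$ and $\mu_{\rm eff}\to\sqrt{m_2}$ as $\xi\to\infty$.*
2. *If $Q\le2k_F$, the threshold decreases strictly with $\xi$.*
3. *If $Q>2k_F$, the threshold has its minimum at a finite $\xi$, below both limiting values.*

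The proof is in Appendix A. For $s=1$ the two limiting ratios are $0.838$ and $0.787$. The series converges quickly: $c_1=2\mu-1$, $c_2=7\mu/2-2$, and these two terms carry $93\%$ of $\sum_{j\geq1}c_j^2$. Equation (11) uses only that $\chi$ is bounded, continuous and isotropic, so it also holds with the trap-averaged susceptibility of Ref. [10].

The simulations of Ref. [10] show a threshold that rises with $\xi$ toward the clean value. There is no contradiction, because $\xi$ is there increased at fixed cloud size. In a cloud that contains many grains, the threshold lies below its $\xi\to0$ value.

### B. Phase boundary beyond linear response

The same bound holds for the transition itself, whatever its order.

**Result 2.** *For every $\xi$ and density,*

$$
\Omega_{\rm c}\le\frac{\Omega_{\rm c}^0}{(1+s)\mu}, \tag{12}
$$

*which is $0.838\ldots\times\Omega^0_{\rm c}$ for $s=1$. More generally, consider a finite gas with any trap, interaction and temperature, and define $\Phi$ from its free energy. Then*

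$$
\overline{\Phi_G(v)}\le\Phi^0_{G'}(v'),\qquad v'=(1+s)\mu v,\quad G'=(1+s)^2\mu^2G. \tag{13}
$$

*Proof.* By the Gibbs variational principle, the free energy $F[U]$ in an added potential $U$ is concave in $U$. Since $\overline W=\mu w$, Jensen's inequality gives $\overline{F[vW]}\le F[\mu vw]=F[v'W^0]$. Together with $v^2/G=v'^2/G'$, this is Eq. (13). For the ideal gas in the thermodynamic limit $\Gamma$ is nonrandom, so $\Gamma(v)\ge\Gamma^0(v')$, and Eq. (8) gives Eq. (12). ∎

For an interacting gas, suppose the clean system at $G'$ has a condensation energy $cN$. The potential $vW$ lowers the free energy by at most $N|v|$, so Eq. (13) forces the minimizing field to satisfy $\overline{|v|}\ge c$. The disordered gas thus has an extensive mean photon number at the weaker pump $G$.

### C. Atomic redistribution and first-order transition

Linear response keeps the coarse-grained density uniform. At finite $v$ the atoms can instead move to places where they couple more strongly.

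**Result 3.** *Let $2k_F<Q$.*

1. *If $m_4>\sqrt2\,m_2^2$, there is a finite $\xi_0$ such that the transition is first order for all $\xi>\xi_0$. The condition holds at $s=1$, where $m_4/m_2^2=1.4358$.*
2. *For every $s>0$,*

$$
\lim_{k_F\to0}\lim_{\xi\to\infty}\frac{\Omega_{\rm c}}{\Omega_{\rm c}^0}=\frac1{1+s}. \tag{14}
$$

Appendix B proves this by showing that, for large grains, $\Gamma$ tends to a function $\Gamma_\infty$ with

$$
\Gamma_\infty(v)\ge\frac{m_2\chi(Q)}8v^2+\frac{m_4R(\beta)-m_2^2}{128\pi Q^4\beta^2}\,v^4-O(v^6), \tag{15}
$$

where $\beta=\sqrt{1-4k_F^2/Q^2}$ and

$$
R(\beta)=\frac18\Big[\frac1\beta+3\beta+2\beta^3+\frac{8\beta}{1+\beta^2}-\beta^2\sqrt{3+\beta^2}\Big]\ge\frac1{\sqrt2}. \tag{16}
$$

The quadratic term is linear response. A positive quartic term therefore implies $G_{\rm c}<G_{\rm lin}$.

For a uniform beam $m_4=m_2^2$, and the quartic term is negative for $\beta>1/3$, that is, for $2k_F/Q<0.94$. In this range it is the disorder that reverses the sign. The reason is visible in the trial state behind Eq. (15), whose local density is shifted by

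$$
\delta n=\frac{v^2(f^2-m_2)}{16\pi Q^2\beta}+O(v^4). \tag{17}
$$

Atoms accumulate in the dark grains, where $f$ is large, and so scatter more light. This feedback resembles the way compressibility makes a magnetic transition discontinuous [16]. At low density the atoms can all occupy the darkest regions, where $f\simeq1$, which explains Eq. (14). For $s=1$ the ratio is $1/2$, against $0.787$ from linear response.

Grains of any size have a similar effect in a sufficiently dilute gas. Define

$$
\Lambda=\ln\frac{Q^2}{k_F^2},\qquad\sigma=\pi^2S_f(Q)>0,\qquad C_*=\sup_u\frac{\|u\|_4^4}{\|u\|_2^2\|\nabla u\|_2^2}, \tag{18}
$$

where $C_*$ is the planar Gagliardo–Nirenberg constant [17].

**Result 4.** *For any fixed $\xi$ and $s>0$, as $k_F\to0$,*

$$
\frac1{G_{\rm lin}}=\frac{\sigma n\Lambda}{2\pi}+O(n),\qquad\frac1{G_{\rm c}}\ge[C_*-o(1)]\,\sigma n\Lambda. \tag{19}
$$

*Consequently:*

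1. *$\limsup\Omega_{\rm c}/\Omega_{\rm lin}\le(2\pi C_*)^{-1/2}<0.967$, so the transition is first order at all sufficiently low densities.*
2. *$\Omega_{\rm c}/\Omega_{\rm c}^0=O(\Lambda^{-1/2})\to0$, so the enhancement by disorder is unbounded.*

The proof is in Appendix C. The speckle transfers part of the coupling from $\mathbf Q$ to small momenta, where $\chi(k)\simeq2n/k^2$, and this produces the first logarithm. The second comes from atoms bound in rare regions where the speckle is correlated with the sign of $w$. These are analogues of the Lifshitz-tail states of two-dimensional white noise, whose density is known to be governed by $C_*$ [18–20]. The bound states win because $2\pi C_*>1$. In the clean gas, by contrast, $\Omega_{\rm c}^0/\Omega_{\rm lin}^0\to1$ as $k_F\to0$, by Eq. (B8).

## IV. Conclusion and outlook

In a large cloud, speckle in the light-matter coupling lowers the DWO threshold at every correlation length, by at least the factor previously obtained for $\xi\to0$. The instability threshold is given exactly by Eq. (11). For $2k_F<Q$ with large grains, and for a dilute gas with any grains, the transition occurs strictly before this instability. The expected signatures are a jump in the emitted light and, for large grains, an atomic density that is anticorrelated with the speckle intensity.

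The results have limits. Like Ref. [10], the model omits the pump lattice and the dispersive cavity shift. Results 3 and 4 concern the homogeneous ideal gas at zero temperature, and we have not estimated $\xi_0$. Result 4 is an upper bound on $\Omega_{\rm c}$, and its logarithm grows slowly, so Result 3 is the one relevant at moderate densities. We have not determined the order of the transition for $2k_F\ge Q$, which includes the central density in the main simulations of Ref. [10]. Results 1 and 2 do cover that range.

Natural next steps are to locate the boundary of the first-order region in the $(\xi,k_F)$ plane and to find how fast a pump ramp can be while still letting the atoms relocate.

## Appendix A: Details on the instability threshold

### 1. Disorder average and fluctuations

Let $\gamma$ be the correlation function of $\mathcal E$, which is real. The joint law of two speckle intensities [21], expanded with the Hille–Hardy formula [22], is $e^{-I-I'}\sum_j\gamma^{2j}L_j(I)L_j(I')$, where $L_j$ are the Laguerre polynomials. Using

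$$
f=\int_0^\infty e^{-t}e^{-stI}dt,\qquad\int_0^\infty e^{-(1+a)I}L_j(I)\,dI=\frac{a^j}{(1+a)^{j+1}},
$$

we obtain $f=\sum_{j\ge0}c_jL_j(I)$ with $c_0=\mu$. Therefore

$$
\overline{f(\mathbf r)f(\mathbf r+\mathbf x)}=\mu^2+\sum_{j\ge1}c_j^2\gamma(\mathbf x)^{2j}. \tag{A1}
$$

The position average of $w(\mathbf r)w(\mathbf r+\mathbf x)$ is $\frac1{16}\sum_{\mathbf Q}e^{i\mathbf Q\cdot\mathbf x}$. The Fourier transform of the measure $\sum_{\mathbf k}\overline{|W_{\mathbf k}|^2}\,\delta_{\mathbf k}$ converges pointwise to the product of this average and Eq. (A1). The measure thus converges weakly to

$$
S(d^2k)=\frac1{16}\sum_{\mathbf Q}\big[\mu^2\delta(\mathbf k-\mathbf Q)+S_f(\mathbf k-\mathbf Q)\big]d^2k. \tag{A2}
$$

Since $\chi$ is bounded and continuous, $\overline{\chi_L}\to\int\chi\,dS=\mu_{\rm eff}^2\chi(Q)/4$. The clean value is $\chi(Q)/[4(1+s)^2]$, which gives Eq. (11).

For the fluctuations, write $\mathcal E=K\zeta$, where $\zeta$ is a pair of independent real white noises and $K$ is a convolution. The spectrum of $\mathcal E$ gives $\|K\|^2=\xi^2/2\pi$. We also have $|\nabla_{\mathcal E}f|\le\sqrt s$, $\chi\le1/4\pi$ and $\|W\|_2\le L$. As a function of $\zeta$, $\chi_L$ therefore has a squared Lipschitz constant of at most $s\xi^2/(8\pi^3L^2)$. The Gaussian Poincaré inequality gives the variance bound. Gaussian concentration and the Borel–Cantelli lemma give almost-sure convergence.

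### 2. Dependence on the correlation length

By scaling, and because $\sum_{j\ge1}c_j^2=m_2-\mu^2$,

$$
\mu_{\rm eff}^2=\mu^2+(m_2-\mu^2)\,\frac{\mathbb E\,\chi(|\mathbf Q+\mathbf Y/\xi|)}{\chi(Q)}. \tag{A3}
$$

Here $\mathbf Y$ is an isotropic random vector whose density is proportional to $S_f$ at $\xi=1$. This density is positive everywhere, because all $c_j>0$ and $P_j>0$ for $q<4\pi j/\xi$. Splitting Eq. (10) at $t=\sqrt j$ shows that $c_j$ decays faster than any power, so $\mathbb E|\mathbf Y|^2<\infty$. Property 1 follows from $\chi>0$ and dominated convergence.

Let $Q\le2k_F$. The function $t\mapsto|\mathbf Q+t\mathbf Y|$ is convex and starts in the range where $\chi$ is constant. Once it exceeds $2k_F$ it increases, and $\chi$ then decreases strictly. Since $\mathbf Y$ is unbounded, Eq. (A3) increases strictly with $\xi$.

Let $Q>2k_F$. Near $Q$, $\chi$ is a series in $k^{-2j}$, $j\geq1$, with positive coefficients. Since $\nabla^2k^{-2j}=4j^2k^{-2j-2}$, we have $\nabla^2\chi(Q)>0$. Taylor expansion gives

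$$
\mathbb E\,\chi(|\mathbf Q+\mathbf Y/\xi|)=\chi(Q)+\frac{\mathbb E|\mathbf Y|^2}{4\xi^2}\nabla^2\chi(Q)+o(\xi^{-2}).
$$

Thus $\mu_{\rm eff}^2>m_2$ at large $\xi$. Property 3 follows by continuity.

### 3. Validity of linear response at small field

Equation (9) needs a proof because the Fermi sea is gapless and $W$ is not square integrable on the plane. We adapt the energy inequality used by Frank, Lewin, Lieb and Seiringer [23] for localized potentials.

Let $\Pi$ project on $p<k_F$, take $N=\operatorname{Tr}\Pi$, and set $a_{\mathbf p}=|p^2-k_F^2|$. For any one-body density matrix of trace $N$, let $D$ be its difference from $\Pi$. The excess kinetic energy is $\mathcal K=\sum a_{\mathbf p}|D_{\mathbf{pp}}|$. The Pauli principle gives $(D^2)_{\mathbf{pp}}\le|D_{\mathbf{pp}}|\le1$, so

$$
\mathcal K\ge\frac12\sum_{\mathbf p,\mathbf q}(a_{\mathbf p}+a_{\mathbf q})|D_{\mathbf{pq}}|^2. \tag{A4}
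$$

The energy change is $\mathcal K+v\operatorname{Tr}WD+v\operatorname{Tr}W\Pi$, and the last term has zero disorder average. Fix $0<\eta<1/2$ and put $\delta=|v|/\eta$. We split the pairs $(\mathbf p,\mathbf q)$ in $\operatorname{Tr}WD$ into three classes.

*(i) Both $a\ge\delta$, on the same side of the Fermi surface.* Each of these two blocks of $D$ has a definite sign, and $|W|\le1$. Their contribution is at most $\mathcal K/\delta$ in modulus.

*(ii) Both $a\ge\delta$, on opposite sides.* Cauchy–Schwarz and Eq. (A4) bound the contribution by $\sqrt{Z_1\mathcal K}$, where

$$
Z_1=\sum_{\rm(ii)}\frac{2|W_{\mathbf p-\mathbf q}|^2}{a_{\mathbf p}+a_{\mathbf q}}.
$$

*(iii) At least one $a<\delta$.* Put $b_{\mathbf{pq}}=\max(\delta,a_{\mathbf p},a_{\mathbf q})$, and let $M$ count the momenta with $a<\delta$. Then $\sum_{\rm(iii)}b_{\mathbf{pq}}|D_{\mathbf{pq}}|^2\le2\mathcal K+\delta M$. The contribution is at most $\sqrt{2Z_2\mathcal K}+\sqrt{Z_2\delta M}$, where $Z_2=\sum_{\rm(iii)}|W_{\mathbf p-\mathbf q}|^2/b_{\mathbf{pq}}$.

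All denominators are at least $\delta$, and in $Z_1$ and $Z_2$ one of the two momenta lies in a bounded set. The momentum sums therefore converge to integrals, uniformly in $\mathbf p-\mathbf q$. As $L\to\infty$, the quantities $\overline{Z_1}/L^2$, $\overline{Z_2}/L^2$ and $M/L^2$ are bounded by $2\chi_W$, $2J(\delta)$ and $\delta/2\pi$, respectively. Here

$$
J(\delta)=\int j_\delta\,dS,\qquad j_\delta(\mathbf k)=\int_{a_{\mathbf q}<\delta}\frac{d^2q}{(2\pi)^2}\frac1{\max(\delta,a_{\mathbf q+\mathbf k})}\le\frac1{2\pi}.
$$

We absorb the three $\mathcal K$-dependent terms with fractions $\eta$, $1-2\eta$ and $\eta$ of $\mathcal K$. Averaging over disorder then gives

$$
\frac{2\Gamma(v)}{v^2}\le\frac{\chi_W}{1-2\eta}+\frac2\eta\Big(J+\sqrt{J/\pi}\Big),\qquad J=J(|v|/\eta). \tag{A5}
$$

For $\mathbf k\ne0$, $a_{\mathbf q+\mathbf k}$ vanishes at no more than two points of the Fermi circle, so $j_\delta(\mathbf k)\to0$ as $\delta\to0$. Since $S$ has no atom at the origin, $J(\delta)\to0$. Letting $v\to0$ and then $\eta\to0$ proves the upper bound in Eq. (9).

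For the lower bound, take a smooth even function $0\le\theta(\omega)\le1$ that vanishes near $0$ and equals $1$ for $|\omega|>\omega_0$. Define the anti-Hermitian matrix

$$
B_{\mathbf{pq}}=-W_{\mathbf p-\mathbf q}\,\frac{\theta(p^2-q^2)}{p^2-q^2}.
$$

Both $\theta(\omega)/\omega$ and $1-\theta(\omega)$ have integrable Fourier transforms. Hence $B$ and $[\hat{\mathbf p}^2,B]$ are bounded uniformly in $L$. The trial state $e^{vB}\Pi e^{-vB}$ changes the energy by

$$
v\operatorname{Tr}W\Pi-v^2\sum_{q<k_F\le p}|W_{\mathbf p-\mathbf q}|^2\frac{2\theta-\theta^2}{p^2-q^2}+O(N|v|^3).
$$

We average and take $L\to\infty$, $v\to0$ and $\omega_0\to0$, in this order. This gives $\liminf2\Gamma/v^2\ge\chi_W$.

## Appendix B: Large speckle grains

### 1. Reduction to a mixture of periodic problems

Let $\epsilon_a(k)$ be the dispersion of $-\partial_r^2+a\cos Qr$ in the extended-zone scheme. It is nondecreasing in $|k|$. For constant $f$ the atoms have energies $\epsilon_a(k_1)+\epsilon_a(k_2)$, with $a=vf/2$. We first show that $e(v)$ converges as $\xi\to\infty$ to

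$$
e_\infty(v)=\min_{\{\mathcal F_f\}}\overline{\int_{\mathcal F_f}\frac{d^2k}{(2\pi)^2}\big[\epsilon_a(k_1)+\epsilon_a(k_2)\big]}. \tag{B1}
$$

The minimum runs over $f$-dependent momentum regions whose mean area is $(2\pi)^2n$.

Write $e(v)=\sup_z[zn-\mathcal P(z)]$, where $\mathcal P(z)$ is the sum of $(z-E)_+$ over one-particle levels $E$, per area. Dirichlet–Neumann bracketing bounds $\mathcal P$ between the disorder averages of the same quantity on a square of side $\ell\in\lambda\mathbb N$, with the two boundary conditions.

As $\xi\to\infty$, $f$ becomes uniformly constant on this square, in probability. If we then let $\ell\to\infty$, both bounds tend to the average over $f$ of the periodic result. The supremum over $z$ is attained in $|z-k_F^2|\le|v|$, where all these functions are uniformly Lipschitz. This proves Eq. (B1). We set $\Gamma_\infty=e(0)-e_\infty$.

The threshold converges as well:

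$$
\lim_{\xi\to\infty}\frac1{G_{\rm c}}=\sup_{v\neq0}\frac{2\Gamma_\infty(v)}{v^2}. \tag{B2}
$$

Since $\Gamma$ is $n$-Lipschitz, it converges uniformly on bounded sets, and $2\Gamma/v^2\le2n/|v|$ controls large $v$. For small $v$, choose $2k_F<Q'<Q$. Then $j_\delta(\mathbf k)=O(\delta)$ uniformly for $k\ge Q'$, while the $S$-measure of $\{k<Q'\}$ vanishes as $\xi\to\infty$.

By Eq. (A5), for every $\eta$ there is thus a $v_0$ such that $2\Gamma/v^2\le m_2\chi(Q)/4+O(\eta)$ for $|v|\le v_0$ and all large $\xi$. By Eq. (15), proved next, $m_2\chi(Q)/4$ does not exceed the right side of Eq. (B2). This establishes Eq. (B2).

### 2. Quartic coefficient

For $\nu=2k/Q$ in a compact subset of $(-1,1)$, the lowest Mathieu eigenvalue is analytic near $a=0$. Its expansion [22, §28.15] is

$$
\epsilon_a(k)=k^2-\frac{a^2}{Q^2}\mathcal A(\nu)+\frac{a^4}{Q^6}\mathcal B(\nu)+O(a^6), \tag{B3}
$$

with $\mathcal A=1/[2(1-\nu^2)]$ and

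$$
\mathcal B=\frac{5\nu^2+7}{8(1-\nu^2)^3(4-\nu^2)}=\frac18\Big[\frac4{(1-\nu^2)^3}-\frac3{(1-\nu^2)^2}+\frac1{1-\nu^2}-\frac1{4-\nu^2}\Big].
$$

Let $U=\epsilon_a(k_1)+\epsilon_a(k_2)-k^2$, and let $U_F$ be its value on the circle $k=k_F$. As a trial region we take

$$
k^2<k_F^2+\langle U_F\rangle-U_F,
$$

where $\langle\cdot\rangle$ averages over both the polar angle and $f$. The area element is linear in $k^2$, so the mean density is exactly $n$. Integrating the energy over this region gives

$$
e_\infty(v)\le e(0)+\overline{\int_{k<k_F}\frac{d^2k}{(2\pi)^2}U}-\frac{\langle U_F^2\rangle-\langle U_F\rangle^2}{8\pi}+O(v^6). \tag{B4}
$$

All the disk integrals follow from

$$
\int_{k<k_F}\frac{d^2k}{(2\pi)^2}\frac1{t-\nu_1^2}=\frac{Q^2}{8\pi}\Big(1-\sqrt{1-(1-\beta^2)/t}\Big)
$$

and its first two derivatives in $t$. We find

$$
\int_{k<k_F}\frac{d^2k}{(2\pi)^2}U=-\frac{a^2\chi(Q)}2+\frac{a^4}{64\pi Q^4}\Big[\frac{1-\beta^2}{\beta^3}-2\beta+\sqrt{3+\beta^2}\Big]+O(a^6). \tag{B5}
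$$

On the Fermi circle, the angular averages of $\mathcal A(\nu_1)+\mathcal A(\nu_2)$ and of its square are

$$
\frac1\beta\qquad\text{and}\qquad\frac{1+\beta^2}{4\beta^3}+\frac1{\beta(1+\beta^2)}. \tag{B6}
$$

Inserting Eqs. (B5) and (B6) in Eq. (B4), with $\overline{a^2}=m_2v^2/4$ and $\overline{a^4}=m_4v^4/16$, gives Eq. (15). The area of the trial region at fixed $f$ gives Eq. (17).

To bound $R$ from below, use $8/(1+\beta^2)\ge6-2\beta^2$ and $\sqrt{3+\beta^2}\le2$. These give

$$
8R\ge\beta^{-1}+9\beta-2\beta^2 .
$$

For $\beta\le1/2$ the right side is at least $\beta^{-1}+8\beta\ge4\sqrt2$. On $[1/2,1]$ it increases from the value $6$. Hence $R\ge1/\sqrt2$.

If $m_4>\sqrt2m_2^2$, the right side of Eq. (B2) therefore exceeds $m_2\chi(Q)/4=\lim_{\xi\to\infty}1/G_{\rm lin}$. This proves the first part of Result 3.

For the remark on uniform beams, use $8\beta/(1+\beta^2)\le4$ and $\sqrt{3+\beta^2}\ge2\beta$. These give $8R\le\beta^{-1}+3\beta+4<8$ for $1/3<\beta<1$.

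### 3. Low-density limit and the clean threshold

For $|k|<Q/2$ and every $a$,

$$
\epsilon_a(k)\ge k^2-\frac{a^2}{2(Q^2-4k^2)}. \tag{B7}
$$

To see this, use the plane waves $k+jQ$, with phases chosen so that the off-diagonal elements of the Bloch Hamiltonian $h$ are $-|a|/2$. Take the positive sequence $\psi_{\pm j}=t_\pm^{\,j}$ for $j\ge0$, with $t_\pm=|a|/[2(Q^2\pm2kQ)]$.

Then $(h\psi)_0/\psi_0=k^2-|a|(t_++t_-)/2$, which is the right side of Eq. (B7). For $j\ge1$ we have $(h\psi)_{\pm j}/\psi_{\pm j}\ge k^2-|a|t_\pm/2$, which is larger. The ground-state substitution (Barta's inequality) bounds $h$ below by the smallest of these ratios, proving Eq. (B7).

Monotonicity in $|k|$ now gives, for all $\mathbf k$,

$$
\epsilon_a(k_1)+\epsilon_a(k_2)\ge\min(k^2,k_F^2)-\frac{a^2}{Q^2-4k_F^2}.
$$

The first term on the right integrates to at least $e(0)$ over any admissible family of regions. Since $f\le1$, we obtain $2\Gamma_\infty/v^2\le n/[2(Q^2-4k_F^2)]$. The same argument with $f=1/(1+s)$, together with $\chi(Q)\ge2n/Q^2$, gives

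$$
\frac n{2Q^2}\le\frac{(1+s)^2}{G^0_{\rm lin}}\le\frac{(1+s)^2}{G^0_{\rm c}}\le\frac n{2(Q^2-4k_F^2)}. \tag{B8}
$$

For a matching lower bound on $\Gamma_\infty$, place all atoms in the regions with $f>1-\eta$, which have positive probability, and fill a momentum disk there. The disk shrinks to a point as $k_F\to0$. At fixed small $v$, Eq. (B3) then gives

$$
\liminf_{k_F\to0}\frac{2\Gamma_\infty(v)}{nv^2}\ge\frac{(1-\eta)^2}{2Q^2}-O(v^2).
$$

Letting $v,\eta\to0$ shows that Eq. (B2) is asymptotic to $n/2Q^2$. Comparison with Eq. (B8) proves Eq. (14).

## Appendix C: Dilute gas at fixed correlation length

### 1. Linear response

The function $P_1$ is proportional to the overlap area of two disks, so it is bounded and Lipschitz. Convolution preserves both bounds, so $S_f$ has the same properties.

For $k>2k_F$ we have $\chi(k)=2n/k^2+O(nk_F^2/k^4)$. In $\chi_W=\int\chi\,dS$, the atoms of $S$ and the regions $k<2k_F$ and $k>Q$ each contribute $O(n)$. The remaining annulus gives

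$$
\frac{S_f(Q)}4\int_{2k_F}^Q\frac{2n}{k^2}\,2\pi k\,dk+O(n)=\frac{\sigma n\Lambda}{2\pi}+O(n).
$$

This is the first part of Eq. (19).

### 2. Probability of a rare well

Because $f$ is neither Gaussian nor white, we cannot quote the tail estimates of Refs. [18–20]. We derive what we need with the standard Stein-kernel method [24,25].

Let $X=\int\varphi\,(f-\mu)\,d^2r$, with $\varphi$ real, bounded and compactly supported. We claim that, for all real $y$,

$$
\Big|\ln\overline{e^{yX}}-\tfrac12y^2\operatorname{var}X\Big|\le C|y|^3\|\varphi\|_2^2\|\varphi\|_\infty, \tag{C1}
$$

where $C$ depends only on $s$ and $\xi$.

The operator $K$ is bounded, and $f$ has bounded first and second derivatives in $\mathcal E$. As a function of $\zeta$, $X$ therefore has a gradient of norm at most $A_1=C'\|\varphi\|_2$ and a Hessian of operator norm at most $A_2=C'\|\varphi\|_\infty$.

Let $\zeta'$ be an independent copy of $\zeta$, and set $\zeta_\tau=\tau\zeta+\sqrt{1-\tau^2}\,\zeta'$. The Gaussian covariance identity [25] reads

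$$
\operatorname{cov}(F_1,F_2)=\int_0^1d\tau\,\overline{\nabla F_1(\zeta)\cdot\nabla F_2(\zeta_\tau)}. \tag{C2}
$$

It gives $\overline{Xe^{yX}}=y\,\overline{Te^{yX}}$, where

$$
T(\zeta)=\int_0^1d\tau\,\mathbb E_{\zeta'}\big[\nabla X(\zeta)\cdot\nabla X(\zeta_\tau)\big].
$$

The function $T$ has mean $\operatorname{var}X$ and Lipschitz constant at most $2A_1A_2$. A second use of Eq. (C2) gives

$$
|\operatorname{cov}(e^{yX},T)|\le2|y|A_1^2A_2\,\overline{e^{yX}}.
$$

Hence $\partial_y\ln\overline{e^{yX}}$ differs from $y\operatorname{var}X$ by at most $2y^2A_1^2A_2$. Integrating in $y$ proves Eq. (C1).

Now fix a real, smooth, compactly supported $u$ with $\|u\|_2=1$. Let $X_\ell$ correspond to $\varphi=w(\mathbf r)u(\mathbf r/\ell)^2/\ell$. Then $\|\varphi\|_2=O(1)$ and $\|\varphi\|_\infty=O(1/\ell)$. The Fourier transform of $\varphi$ concentrates at the four $\mathbf Q$, so

$$
\operatorname{var}X_\ell\to\frac4{16}(2\pi)^2S_f(Q)\|u\|_4^4=\sigma\|u\|_4^4\equiv\Sigma .
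$$

If $t\to\infty$ with $t/\ell\to0$, Eq. (C1) gives $t^{-2}\ln\overline{e^{ytX_\ell}}\to y^2\Sigma/2$ for every $y$. The Gärtner–Ellis theorem [26] then yields

$$
\Pr(X_\ell<-t)\ge\exp\big[-(1+o(1))\,t^2/2\Sigma\big]. \tag{C3}
$$

### 3. Trial state

Put $k_u=\|\nabla u\|_2^2$, fix $0<\eta<1$, and choose

$$
\ell=\lambda\lceil\Lambda\rceil,\qquad t^2=2\Sigma(1-\eta)\Lambda,\qquad v=\frac{2k_u}{t\ell}.
$$

Tile the plane with squares aligned with $\mathbf k_{\rm p}$ and $\mathbf k_{\rm c}$. Their side is a fixed integer multiple of $\ell$, large enough to contain the support of the normalized orbital $u_\ell=u(\mathbf r/\ell)/\ell$. All tiles are statistically equivalent. The energy of the orbital in a tile is

$$
\frac{k_u}{\ell^2}+\frac v\ell X_\ell+v\mu\int w\,u_\ell^2\,d^2r,
$$

and the last integral decays faster than any power of $\ell$. In a tile with $X_\ell<-t$, the energy is therefore below a deterministic value $E_*=-[1-o(1)]k_u/\ell^2$.

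By Eq. (C3), the mean number of such tiles per area is at least a constant times $\ell^{-2}e^{-(1-\eta+o(1))\Lambda}$. For large $\Lambda$ this exceeds $n=Q^2e^{-\Lambda}/4\pi$.

The orbitals have disjoint supports. By the min-max principle, the integrated density of states at $E_*$ is therefore at least $n$, and $e(v)\le nE_*$. Since $e(0)\ge0$,

$$
\frac1{G_{\rm c}}\ge\frac{2n|E_*|}{v^2}=[1-o(1)]\frac{nt^2}{2k_u}=[1-\eta-o(1)]\frac{\|u\|_4^4}{\|\nabla u\|_2^2}\,\sigma n\Lambda .
$$

Taking the supremum over $u$ and letting $\eta\to0$ gives the second part of Eq. (19).

It remains to check that $2\pi C_*>1$. For $u=\operatorname{sech}r$, which can be approximated in $H^1$ by smooth compactly supported functions,

$$
\|u\|_2^2=2\pi\ln2,\qquad\|\nabla u\|_2^2=\frac\pi3(2\ln2+1),\qquad\|u\|_4^4=\frac\pi3(4\ln2-1).
$$

Thus

$$
2\pi C_*\ge\frac{4\ln2-1}{(2\ln2+1)\ln2}>1.071 .
$$

This proves the first consequence in Result 4. The second follows from Eqs. (19) and (B8).
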